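\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\MA}{{\mathfrak A}}
\newcommand{\MI}{{\mathfrak I}}
\newcommand{\ff}{{\mathsf f}}
\newcommand{\fg}{{\mathsf g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Logarithmic vector fields and deformations of free divisors]{Logarithmic vector fields for topologically trivial deformations of free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

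\begin{abstract}
The logarithmic vector fields along a hypersurface germ $D\subseteq\C^n$ form a reflexive module of rank $n$, and adding a hypersurface $H$ changes this module by an elementary modification. We prove a converse. Every elementary modification of every reflexive module of rank $n$, along any given $H$, arises in this way. Moreover $D$ can be chosen to contain any given hypersurface, and to be a $C^k$--trivial deformation of a divisor $D_0$ such that $D_0$ and $D_0\cup H$ are both free. In particular, having the topology of a free divisor places no restriction on $\Der(\log D)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\OO=\C\{x_1,\ldots,x_n\}$ with $n\ge 2$, let $\m$ be its maximal ideal, and put $T=\bigoplus\OO\partial_l$. In \cite{slog}, Saito attached the following module to a reduced hypersurface germ $D=V(Q)$.
\begin{defn}
$\Der(\log D)=\Der(\log Q)=\{\theta\in T\mid \theta(Q)\in\langle Q\rangle\}$. The divisor $D$ is free if this module is free.
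\end{defn}
If $J_Q=\langle Q,\partial_1Q,\ldots,\partial_nQ\rangle$, there is an exact sequence
\begin{equation}\label{tj}
0\longrightarrow\Der(\log D)\longrightarrow\OO^{n+1}\longrightarrow\OO\longrightarrow\OO/J_Q\longrightarrow0,
\end{equation}
so $\Der(\log D)$ is reflexive of rank $n$. Much of the subject concerns how far this module is controlled by the combinatorics or topology of $D$. The exponents of a free hyperplane arrangement can be read from the Betti numbers of the complement \cite{t}, and Terao conjectured that freeness of an arrangement depends only on the intersection lattice. Tsujie \cite{ts} recently found a counterexample in characteristic $11$; over $\C$ the conjecture is open.

\subsection{Addition-Deletion theorems}
The usual way to get such control is to add one component at a time, as Terao did for hyperplanes in \cite{t2}. The following definition describes what an addition does.
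\begin{defn}
Let $E$ be a reflexive $\OO$--module and $H=V(h)$ a reduced hypersurface. A submodule $E'\subseteq E$ is an elementary modification along $H$ if $E/E'$ is a torsion free $\OO_H$--module, of rank one on each component of $H$. If $H$ is empty, this means $E'=E$.
\end{defn}
Such an $E'$ is again reflexive. If $D$ and $H$ have no common component, then $\Der(\log D\cup H)$ is the kernel of the map $\Der(\log D)\to\OO_H$ sending $\theta$ to $\theta(h)$, so it is an elementary modification. An addition theorem identifies the quotient. Extending the work of Schenck--Toh\v{a}neanu \cite{st} on lines and conics, Schenck, Terao and Yoshinaga proved:
\begin{thm}[\cite{sty}]\label{sty}
Let $\mathcal A$ and $\mathcal A\cup C$ be unions of smooth curves in $\p^2$ with only quasihomogeneous singularities, and let $R=(\mathcal A\cap C)_{red}$. There is an exact sequence of sheaves
\[
0\to\Der(\log\mathcal A)(-C)\to\Der(\log\mathcal A\cup C)\to\OO_C(-K_C-R)\to0.
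\]
\end{thm}
They ask what survives in higher dimensions, and note that quasihomogeneity will be needed. Indeed, \cite{st} contains two conic-line arrangements with the same combinatorics, only one of which is free.

\subsection{Statement of results}
We determine what survives for germs, in every dimension, when nothing is assumed about the singularities. A small example shows the phenomenon.
\begin{exm}\label{firstex}
Let $Q_\tau=x^5+y^5+\tau z^2x^3y^3$. For $\tau=0$ this is a free arrangement of five planes. The family is topologically trivial, being a family of ordinary quintuple points parametrized by $(z,\tau)$. For $\tau\ne0$ we have $J_{Q_\tau}=\langle\partial_xQ_\tau,\partial_yQ_\tau,zx^3y^3\rangle$, and $x^3y^3$ is a nonzero element of $\OO/J_{Q_\tau}$ killed by $\m$. So $V(Q_\tau)$ is not free.
\end{exm}
Bending a free divisor along a codimension two locus, as in this example, turns out to produce every module and every addition sequence.
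\begin{thm}\label{main}
Let $A$ and $H$ be reduced hypersurface germs in $(\C^n,0)$, possibly empty, with no common component. Let $E$ be a reflexive $\OO$--module of rank $n$, let $E'\subseteq E$ be an elementary modification along $H$, and let $k\ge1$. There is $Q_\tau\in\C\{x,\tau\}$ such that, for all small $\tau$, the germ $D_\tau=V(Q_\tau)$ is reduced, contains $A$, has no component in common with $H$, and:
\begin{enumerate}
\item $D_0$ and $D_0\cup H$ are free.
\item For $\tau\ne0$, there is an isomorphism $E\simeq\Der(\log D_\tau)$ which carries $E'$ onto $\Der(\log D_\tau\cup H)$.
\item There is a germ of a $C^k$ diffeomorphism of $(\C^n,0)$ which preserves $A$ and $H$ and carries $D_0$ onto $D_\tau$.
\end{enumerate}
\end{thm}
\begin{cor}\label{cor1}
A finitely generated $\OO$--module is isomorphic to $\Der(\log D)$ for some germ $D$ with the embedded topological type of a free divisor if and only if it is reflexive of rank $n$.
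\end{cor}
The data $A,H,E,E'$ need not be graded or algebraic. The divisors $D_\tau$ are in general neither cones nor arrangements, so the theorem does not decide Terao's conjecture.

In \S 2 we construct $D_0$ from a tower of Lefschetz pencils. The problem of enlarging a divisor to a free one is raised by Buchweitz--Conca \cite{bc} and Simis--Toh\v{a}neanu \cite{sit}. Our construction builds on Vall\`es' use of the singular members of a pencil \cite{v}, and on the method of pulling back a free divisor by lifting its vector fields, due to Mond--Schulze \cite{ms} and Buchweitz--Pike \cite{bp}. In \S 3 we cover the complement of a codimension two set by two charts, and reglue them by the flow of a logarithmic vector field. Regluings of this kind appear in the moduli theory of plane foliations and curves; see Mattei \cite{m} and Genzmer \cite{g}. The main new point is Lemma~\ref{key}, which lets us prescribe the effect of the regluing on the module. To recognize the result we use Saito's criterion \cite{slog}, in the following form.
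\begin{prop}\label{saito}
Let $E$ be reflexive of rank $n$, and identify $(\bigwedge^nE)^{**}$ with $\OO$. Let $Q$ be reduced, and let $\alpha:E\to\Der(\log Q)\subseteq T$ be a linear map whose determinant is a unit multiple of $Q$. Then $\alpha$ is an isomorphism onto $\Der(\log Q)$.
\end{prop}
\begin{proof}
The map is injective. At a height one prime, the colengths of $\alpha(E)$ and of $\Der(\log Q)$ in $T$ both equal the order of $Q$. So these two reflexive modules agree in codimension one, and hence are equal.
\end{proof}

\section{Pencils and free divisors}
Throughout, \emph{general} choices are made in finite dimensional linear systems. We use the following consequence of Sard's theorem: if a locally closed analytic subset of $X\times\C^r$ has codimension at least $c$, then so does its fiber in $X$ over almost every point of $\C^r$. Write $A=V(a)$ and $H=V(h)$, with equation $1$ for an empty germ.

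\subsection{A transition matrix for $E$}
We write the coordinates as $(x_1,x_2,z)$, and call the surfaces $z=\mathrm{const}$ \emph{slices}. Vectors of length $n$ are indexed by $0,\ldots,n-1$.
\begin{lem}\label{bour}
After a linear change of coordinates, there are $f,g\in\m$ and $u_1,\ldots,u_{n-1}\in\OO$ with the following properties.
\begin{enumerate}
\item $(f,g,z)$ is a system of parameters, $a$ divides $f$, and $fh$ is reduced on the slice $z=0$. Off $\Sigma=V(f,g)$, both $V(f)$ and $H$ are smooth and transverse to the slices.
\item There are isomorphisms $v^{(1)}:E_f\to\OO_f^n$ and $v^{(2)}:E_g\to\OO_g^n$, and a map $\pi:E\to\OO$ with $\pi(E')\subseteq\langle h\rangle$, such that
\[
v_0^{(1)}=v_0^{(2)}=\pi,\qquad v_i^{(1)}=v_i^{(2)}+\frac{u_i}{fg}\,\pi\quad(i\ge1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Outside codimension two, $E$ is a vector bundle. Generators of $E'$ span its fibers off $H$, and span hyperplanes in the fibers at general points of $H$. So $n-1$ general combinations $e_1,\ldots,e_{n-1}$ of these generators are independent outside codimension two. The quotient $E/\sum\OO e_i$ is then free at primes of height one, and has positive depth at primes of larger height. Thus it is torsion free, and we get a Bourbaki sequence
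\[
0\longrightarrow\OO^{n-1}\longrightarrow E\stackrel{\pi}{\longrightarrow}\mathfrak b\longrightarrow0,
\]
where the ideal $\mathfrak b$ lies in no prime of height one. At a generic point of $H$ we have $E'=\sum\OO e_i+hE$, so $\pi(E')\subseteq\langle h\rangle$.

Choose the plane $z=0$ so that $ah$ is reduced on it and it meets $V(\mathfrak b)$ at most in the origin. On this plane, $\mathfrak c=\m\mathfrak b\langle h,\partial_1h,\partial_2h\rangle$ vanishes only at the origin. Take $f$ to be $a$ times a general element of $\mathfrak c$, and $g$ a general element of $\mathfrak c\langle f,\partial_1f,\partial_2f\rangle$. This gives (1). For (2), lift $f,g\in\mathfrak b$ to $e_f,e_g\in E$, and write $fe_g-ge_f=\sum u_ie_i$. Let $v^{(1)}$ and $v^{(2)}$ be the coordinates in the bases $(e_f/f,e_1,\ldots,e_{n-1})$ and $(e_g/g,e_1,\ldots,e_{n-1})$.
\end{proof}
Determinants computed with $v^{(1)}$ and $v^{(2)}$ agree, and we use them to identify $(\bigwedge^nE)^{**}$ with $\OO_f\cap\OO_g=\OO$.

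Put $I=\langle f,g\rangle$ and $\LL=\Der(\log fh)$. We consider pairs $F,G$ with
\begin{equation}\label{FG}
\begin{aligned}
F&\equiv f^{10}+x_1fg^9+x_2f^3g^7 \pmod{I^{22}},\\
G&\equiv g^{10}+x_1f^5g^5+x_2f^3g^7 \pmod{I^{22}}.
\end{aligned}
\end{equation}
Set
\[
\omega_i=G\partial_iF-F\partial_iG,\qquad \theta_0=\omega_1\partial_2-\omega_2\partial_1,\qquad J=\partial_1F\,\partial_2G-\partial_2F\,\partial_1G.
\]
Then $\theta_0F=JF$, $\theta_0G=JG$, and $\partial_2\omega_1-\partial_1\omega_2=2J$. The exponents in \eqref{FG} are chosen to make the next lemma true.
\begin{lem}\label{key}
There is $s\in\sum_{i+j=-22}\OO f^ig^j$ such that, for all $u\in\OO$ and $d\in\Z$,
\[
\theta_0(us)+d\,Jus\equiv(d-2)\frac{u}{fg}\pmod{\OO_f+\OO_g}.
\]
\end{lem}
\begin{proof}
Replace $f,g$ on the right side of \eqref{FG} by indeterminates, to get forms $\mathsf F,\mathsf G\in\OO[\ff,\fg]$ of degree $10$. Consider their Jacobian matrix with respect to $x_1,x_2,\ff,\fg$. The minor for $x_1,x_2$ is
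\[
\mathsf V=\ff^4\fg^{16}-\ff^8\fg^{12}.
\]
Let $\mathfrak u$ be the ideal of the other five minors. Modulo $\m$, these are nonzero constant multiples of
\[
\ff^9\fg^9,\quad \ff\fg^{18},\quad\ff^3\fg^{16},\quad\ff^{12}\fg^7,\quad\ff^{14}\fg^5.
\]
So $\mathfrak u_{20}$ has eleven generators which reduce to distinct monomials, none of which is $\ff^8\fg^{12}$. Together with $\mathsf V$, they are part of a basis of $\OO[\ff,\fg]_{20}$. Choose an $\OO$--linear functional $\ell$ with $\ell(\mathfrak u_{20})=0$ and $\ell(\mathsf V)=1$, and put
\[
s=\sum_{i+j=20}\ell(\ff^i\fg^j)f^{-i-1}g^{-j-1}.
\]
For a form $\mathsf P$ of degree $r$ we have, modulo $\OO_f+\OO_g$,
\[
\mathsf P(f,g)\,s\equiv\sum_{\substack{i+j=20-r\\ i,j\ge0}}\ell(\mathsf P\ff^i\fg^j)f^{-i-1}g^{-j-1}.
\]
Hence the class of $s$ is killed by $I^{21}$ and by the image of $\mathfrak u$ in $\OO$, while $\mathsf V(f,g)s\equiv1/fg$.

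By Euler's formula, $\mathsf G\partial\mathsf F-\mathsf F\partial\mathsf G\in\mathfrak u$ for each of the four partial derivatives $\partial$. The chain rule now gives $\omega_1s\equiv\omega_2s\equiv0$ and $Js\equiv1/fg$. Since derivations preserve $\OO_f+\OO_g$,
\[
\theta_0(us)=\partial_2(\omega_1us)-\partial_1(\omega_2us)-2Jus\equiv-2u/fg.\qedhere
\]
\end{proof}

\subsection{Lefschetz pencils}
Our next goal is a free divisor with a basis consisting of $\theta_0$ and $n-1$ fields which vanish to high order on $\Sigma$. Let $B_c=\C\{z_1,\ldots,z_c\}[t_1,t_2]$, graded by degree in $t$, with Euler derivation $\eps=t_1\partial_{t_1}+t_2\partial_{t_2}$. A derivation $\eta$ has degree $d$ if $[\eps,\eta]=d\eta$. Proposition~\ref{saito} holds for free modules over $B_c$, with the same proof. We treat two situations together.
\begin{itemize}
\item[(I)] $B=\OO$, $c=n-2$, and $X$ is a small neighborhood of $0$ in $\C^2\times\C^c$. The pair $F,G$ satisfies \eqref{FG}, and $f$ divides $F$.
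\item[(II)] $B=\C\{w,z\}[y_1,y_2]\simeq B_{c+1}$, and $X$ is a small neighborhood of $\p^1\times0$ in $\p^1\times\C\times\C^c$. The pair $F,G$ consists of forms of degree $q$, and a given reduced form $\Delta_0$ of positive degree divides $F$. Here we take $H$ to be empty.
\end{itemize}
In both cases the slices $z=\mathrm{const}$ are surfaces; let $X_0$ be the slice $z=0$. Let $\Phi:B_c\to B$ send $(t_1,t_2,z)$ to $(F,G,z)$, and let
\[
\varphi=([F:G],z):X\setminus V(F,G)\longrightarrow\p^1\times\C^c.
\]
The critical locus $C$ of $\varphi$ consists of the critical points of $[F:G]$ on the slices. Such a point is \emph{degenerate} if the Hessian on the slice vanishes. In (I), put $C_H=V(h,\theta_0h)\setminus V(F,G)$; in (II), $C_H$ is empty.
\begin{lem}\label{lef}
In \textup{(I)}, and in \textup{(II)} for $q\gg0$ after a linear change of $(w,z)$, there are coprime $F,G$ such that:
\begin{enumerate}
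\item The set of degenerate critical points, and $C\cap H$, have codimension at least three.
\item The closure of $C_H$ is finite over $\C^c$.
\item $\varphi(C\cup C_H)\subseteq V(\Delta_1)$ for a reduced form $\Delta_1\in B_c$ divisible by $t_1$.
\end{enumerate}
\end{lem}
\begin{proof}
In (I), put $P=f$ and $S=\Sigma$. In (II), put $P=\Delta_0$, and let $S$ be the locus where $P$ and its derivatives along the slices vanish. Choose $(w,z)$ so that the discriminant of the binary form $\Delta_0$ is not identically zero on the $w$--axis. Then $S\cap X_0$ lies over $w=0$. Also $S$ has codimension at least two, since a component of the reduced divisor $V(P)$ lying in $S$ would be a union of slices, and so would contain $X_0$.

Write $F=P\tilde F$. Let $\tilde F$ and $G$ vary independently in finite dimensional affine spaces, with $G$ vanishing on $S$, so that their $2$--jets can be prescribed at any point off $S$. In (I) this is done by adding elements of $I^{22}$; in (II) it is possible for $q\gg0$. We count conditions at a point off $S$.

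Off $V(P)$, being a base point is two conditions, being critical is two, and being degenerate critical is three. At a point of $H\setminus V(P)$, lying in $C_H$ is one condition. On $V(P)$, being a base point is the single condition $G=0$. Being critical is the single condition $\tilde F=0$, and degeneracy is the further condition that $d\tilde F$ be proportional to $dP$ on the slice. Recall also that $H\cap V(P)$ has codimension two and meets $X_0$ only at the origin. Hence, for general $F,G$, statement (1) holds, and
\[
Z=V(F,G)\cup C\cup C_H
\]
has codimension at least two in $X$ and is discrete in $X_0\setminus S$.

Let $Z'=Z$ in (I), and let $Z'$ be the projection of $Z$ to $\C\times\C^c$ in (II). This is an analytic set whose intersection with $z=0$ is countable, hence discrete. So $Z'$ is finite over $\C^c$ near the origin, which gives (2). It also follows that, for suitable representatives, the closure of the graph of $\varphi|_{C\cup C_H}$ is proper over $\p^1\times\C^c$. By Remmert's theorem its image is analytic of dimension at most $c$. By the relative form of Chow's theorem, a nonzero form in $B_c$ vanishes on this image. This gives (3).
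\end{proof}
Fix such $F,G,\Delta_1$. A derivation $\theta$ of $B$ \emph{lifts} a derivation $\eta$ of $B_c$, with multiplier $\lambda\in B$, if
\[
\theta\circ\Phi=\Phi\circ\eta+\lambda\,\Phi\circ\eps .
\]
If $\eta$ is tangent to a form $\Delta$, then its lifts are tangent to $\Phi(\Delta)$.
\begin{lem}\label{lift}
There is $d_0$ such that every $\eta\in\Der(\log\Delta_1)$ of degree $d\ge d_0$ has a lift $\theta$. In \textup{(I)} we may take $\theta\in I^{d-d_0}\LL$ and $\lambda\in I^{d-d_0}$. In \textup{(II)} we may take $\theta$ of degree $qd$.
\end{lem}
\begin{proof}
In (II) we work on the germ of the affine cone. Let $\eta\in\Der(\log\Delta_1)$ be homogeneous. We claim that $\mu\eta$ has a lift tangent to $H$ for every monomial $\mu$ in $t_1,t_2$ of large degree.

Put $\omega=G\,dF-F\,dG$ and
\[
r=\Phi\big(t_2\eta(t_1)-t_1\eta(t_2)\big)-\sum_l\omega(\partial_{z_l})\Phi(\eta z_l).
\]
As $F,G$ are coprime, $\eta$ has a lift if and only if $r=\omega(\delta)$ for a derivation $\delta$ killing $z$. The lift is then $\delta+\sum\Phi(\eta z_l)\partial_{z_l}$. In (I) let $\mathfrak a=\langle\omega_1,\omega_2\rangle$. In (II), Euler's formula gives $\omega(\partial_{y_1})=y_2W$ and $\omega(\partial_{y_2})=-y_1W$ for a form $W$, and we let $\mathfrak a=\langle W,\omega(\partial_w)\rangle$. In both cases every element of $\langle F,G\rangle\mathfrak a$ has the form $\omega(\delta)$ with $\delta$ killing $z$. The two generators of $\mathfrak a$ are coprime, so all its associated primes have height two.

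An associated prime which does not contain $\langle F,G\rangle$ defines a component of $C$, whose general point is nondegenerate. Let $u$ be an affine coordinate on $\p^1$. By the Morse lemma with parameters, near such a point $\varphi$ is given by $u=\gamma(z)+a_1^2+a_2^2$, where $a_1,a_2,z$ are coordinates. The hypersurface $u=\gamma(z)$ is a branch of $V(\Delta_1)$. So the local vector field $\bar\eta$ on $\p^1\times\C^c$ obtained by dehomogenizing $\eta$ satisfies $\bar\eta(u-\gamma)=b(u-\gamma)$ for some $b$. It lifts to
\[
\sum_l\bar\eta(z_l)\partial_{z_l}+\tfrac b2(a_1\partial_{a_1}+a_2\partial_{a_2}).
\]
Thus $r$ lies in the corresponding primary component of $\mathfrak a$. The other primary components contain a power of $\langle F,G\rangle$. Hence $\mu\eta$ has a lift $\theta$ when $\deg\mu\gg0$.

Next we make the lift tangent to $H$. The ideal $\langle h,\theta_0h\rangle$ also has two coprime generators. Take a general point of a component of its zero set not contained in $V(F,G)$. There $H$ is smooth and $\varphi$ is a submersion. By Lemma~\ref{lef}(2), $\varphi|_H$ has the form $(a_1,a')\mapsto(a_1^e,a')$, with branch locus in $V(\Delta_1)$. So $\mu\eta$ lifts locally to a vector field on $H$. This field differs from $\theta|_H$ by a multiple of $\theta_0$, and therefore $\theta h\in\langle h,\theta_0h\rangle$ locally. As before, it follows that for monomials $\mu'$ of large degree, $\Phi(\mu')\theta h\equiv b\,\theta_0h$ modulo $h$ for some $b\in\OO$. Then $\Phi(\mu')\theta-b\theta_0$ lifts $\mu'\mu\eta$ and is tangent to $H$. This proves the claim.

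Apply the claim to a finite set of generators of $\Der(\log\Delta_1)$. For some $d_0$, all elements of degree $d_0$ have lifts tangent to $H$, and these elements generate the part of degree at least $d_0$. In (I) the lifts are tangent to $F=\Phi(t_1)$, hence to $f$, so they lie in $\LL$. Lifting is linear over $\Phi$ and $F,G\in I$, which gives the assertion. In (II), take the homogeneous component of degree $qd$.
\end{proof}
Let $\Delta$ be a reduced homogeneous multiple of $\Delta_1$. Since $\varphi$ is a submersion outside codimension two, $\Phi(\Delta)$ is reduced. Suppose $\eta_1,\ldots,\eta_{c+1}$ are tangent to $\Delta$, have lifts $\theta_i$, and satisfy $\det(\eps,\eta_1,\ldots,\eta_{c+1})=\Delta$. Write $dz=dz_1\wedge\cdots\wedge dz_c$. In (I), contracting the volume form with $\theta_0$ gives $\pm\omega\wedge dz$. Up to sign, this is the pullback of the contraction of $dt_1\wedge dt_2\wedge dz$ with $\eps$. Hence
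\begin{equation}\label{detI}
\det(\theta_0,\theta_1,\ldots,\theta_{c+1})=\pm\Phi(\Delta).
\end{equation}
In (II), let $\theta_0$ be the derivation whose contraction with the volume form is $dF\wedge dG\wedge dz$. It has degree $2q-2$ and kills the image of $\Phi$. The Euler derivation $\eps_y$ of $B$ satisfies $\eps_y\circ\Phi=q\,\Phi\circ\eps$, so
\begin{equation}\label{detII}
\det(\eps_y,\theta_0,\theta_1,\ldots,\theta_{c+1})=\pm q\,\Phi(\Delta).
\end{equation}
\begin{prop}\label{tower}
Given an integer $d\ge1$, every reduced form in $B_c$ divides a reduced form $\Delta$ such that $\Der(\log\Delta)$ has a basis $\eps,\eta_1,\ldots,\eta_{c+1}$ of determinant $\Delta$, where the degrees $d_i$ of the $\eta_i$ satisfy $d_1\ge d$ and $d_{i+1}>2d_i$.
\end{prop}
\begin{proof}
For $c=0$, take $\Delta$ of large degree and $\eta_1$ a constant multiple of its Hamiltonian field. To pass from $c$ to $c+1$, we may assume the given form $\Delta_0$ has positive degree. Choose a pencil (II) with $2q-2\ge d$, and apply the inductive hypothesis to $\Delta_1$ with $d_1\ge\max(d_0,4)$. By Lemma~\ref{lift}, \eqref{detII} and Saito's criterion, $\Phi(\Delta)$ has a basis consisting of $\eps_y$ and derivations of degrees $2q-2,qd_1,\ldots,qd_{c+1}$. It is divisible by $F$, and so by $\Delta_0$. Rescale $\theta_0$ to normalize the determinant.
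\end{proof}
From now on we are in situation (I).
\begin{prop}\label{model}
For every $M$ there are a reduced $Q\in\OO$, divisible by $f$ and coprime to $h$, integers $d_1,\ldots,d_{n-1}>2$, and fields $\theta_1,\ldots,\theta_{n-1}\in I^M\LL$, such that $\theta_0,\ldots,\theta_{n-1}$ is a basis of $\Der(\log Q)$ of determinant $Q$, and for $i,j\ge1$
\begin{equation}\label{brackets}
[\theta_0,\theta_j]\in d_jJ\theta_j+I^M\theta_0,\qquad
[\theta_i,\theta_j]\in hI^M\theta_0+\sum_{l\ge1}I^M\theta_l .
\end{equation}
Moreover $h\theta_0,\theta_1,\ldots,\theta_{n-1}$ is a basis of $\Der(\log Qh)$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{tower} to $\Delta_1$ with $d_1\gg0$. Lift $\eta_i$ to $\theta_i$, with multiplier $\lambda_i$, as in Lemma~\ref{lift}, and let $Q=\pm\Phi(\Delta)$. The field $\theta_0$ is tangent to $Q$ but to no component of $H$, so $Q$ is coprime to $h$. The claims about bases follow from \eqref{detI} and Proposition~\ref{saito}.

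The field $\theta_0$ lifts $\eta_0=0$ with multiplier $\lambda_0=J$. For all $i,j\ge0$,
\[
[\theta_i,\theta_j]\circ\Phi=\Phi\circ[\eta_i,\eta_j]+\lambda_i\Phi\circ[\eps,\eta_j]-\lambda_j\Phi\circ[\eps,\eta_i]+(\theta_i\lambda_j-\theta_j\lambda_i)\Phi\circ\eps .
\]
For $i,j\ge1$, the coefficient of $\eta_l$ in $[\eta_i,\eta_j]$ has degree $d_i+d_j-d_l$. This is negative if $l>\max(i,j)$, and at least $d_1$ otherwise. So $[\theta_i,\theta_j]$ is the sum of an element of $\sum_{l\ge1}I^{d_1-d_0}\theta_l$ and a lift of zero. Likewise $[\theta_0,\theta_j]$ is the sum of $d_jJ\theta_j$ and a lift of zero.

These lifts of zero lie in $I^{d_1-d_0-1}T$. They are multiples of $\theta_0$, since $\omega_1,\omega_2$ are coprime. For $i,j\ge1$ they are tangent to $H$, so they are multiples of $h\theta_0$. The Artin--Rees lemma for the fixed submodules $\OO\theta_0$ and $\OO h\theta_0$ of $T$ gives \eqref{brackets} once $d_1$ is large.
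\end{proof}

\section{Main Theorem}
Apply Proposition~\ref{model} with $M=k+70$, and let $D_0=V(Q)$. This gives part (1) of Theorem~\ref{main}. With $s$ as in Lemma~\ref{key}, put
\[
s_i=\frac{u_is}{d_i-2},\qquad \sigma_i=\theta_0(s_i)+d_iJs_i,\qquad \xi=-\sum_{i\ge1}s_i\theta_i .
\]
Let $N$ be the $n\times n$ matrix with $\sigma_i$ in position $(i,0)$ for $i\ge1$, and zeros elsewhere; then $N^2=0$. By Lemma~\ref{key}, $\sigma_i-u_i/fg\in\OO_f+\OO_g$. After adding multiples of $\pi$ to the $v_i^{(j)}$ with $i\ge 1$, we may therefore assume
\begin{equation}\label{trans}
v^{(1)}=(1+N)v^{(2)}.
\end{equation}
We will reglue two charts by the flow $e^{\tau\xi}$. The transition matrix of the logarithmic fields will then be equivalent to $1+\tau N$. We begin with the rings in which this takes place.

\subsection{Laurent series}
The ring $\OO$ is free over $\C\{f,g,z\}$; fix a basis $\beta_\nu$. For $\rho>0$ and $1<\kappa\le2$, let $K(\kappa)$ be the Banach space of series
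\[
\sum c_{ij\gamma\nu}f^ig^jz^\gamma\beta_\nu\qquad(i,j\in\Z,\ \gamma\in\Z_{\ge0}^{n-2})
\]
with finite norm $\sum|c_{ij\gamma\nu}|\,\rho^{\,i+j+|\gamma|}\kappa^{|i|+|j|+|\gamma|}$. These are holomorphic functions on the set where $\rho/\kappa<|f|,|g|<\rho\kappa$ and all $|z_l|<\rho$.

Fix $\rho$ so small that $K(2)$ contains the finitely many elements of $\OO_{fg}$ used below. These include the $\beta_\nu\beta_{\nu'}$ and the partial derivatives of $f,g,\beta_\nu$. Then multiplication is bounded on $K(\kappa)$, uniformly in $\kappa$, and the chain rule gives
\[
\|\partial_ly\|_{\kappa'}\le \frac{C\|y\|_\kappa}{\kappa-\kappa'}\qquad(\kappa'<\kappa).
\]
Let $K=\bigcup K(\kappa)$. Let $K^m$, $K_1$ and $K_2$ consist of the series whose terms satisfy $i+j\ge m$, $j\ge0$ and $i\ge0$ respectively, and put $K_j^m=K_j\cap K^m$. Then $K^mK^{m'}\subseteq K^{m+m'}$ and $\partial_lK^m\subseteq K^{m-1}$, and $K_1,K_2$ are subrings stable under the $\partial_l$. The projection $\Pi:K\to K_1$, which deletes the terms with $j<0$, has norm one, and
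\begin{equation}\label{split}
(1-\Pi)K^m\subseteq K_2^m\quad\text{for }m\ge0 .
\end{equation}
Write $K\{\tau\}$ for the power series in $\tau$ which converge near $0$ in some $K(\kappa)$. An element of $K_1\{\tau\}\cap K_2\{\tau\}$ has no negative exponents, so it lies in $\C\{x,\tau\}$. If it is nonzero then it vanishes on no open set, so it is a nonzerodivisor on $K\{\tau\}$. Hence, for two such elements, \emph{divisibility in both $K_1\{\tau\}$ and $K_2\{\tau\}$ implies divisibility in $\C\{x,\tau\}$.}

For convergence we use a special case of the abstract Cauchy--Kowalevski theorem \cite{n}. A prime denotes $\partial_\tau$.
\begin{lem}\label{ck}
Let $V(\kappa)$, $1<\kappa\le\kappa_0$, be Banach spaces with inclusions $V(\kappa)\subseteq V(\kappa')$ of norm at most one for $\kappa'<\kappa$. Let $\mathcal B$ be bilinear, with
$\|\mathcal B(y,\tilde y)\|_{\kappa'}\le C\|y\|_\kappa\|\tilde y\|_\kappa/(\kappa-\kappa')$. If $\|y_0\|_{\kappa_0}\le R$, then the formal solution $\sum y_m\tau^m$ of $y'=\mathcal B(y,y)$ satisfies
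\[
\|y_m\|_\kappa\le\frac{R}{(m+1)^2}\Big(\frac{24CR}{\kappa_0-\kappa}\Big)^m .
\]
\end{lem}
\begin{proof}
Induct on $m$, using $(m+1)y_{m+1}=\sum_i\mathcal B(y_i,y_{m-i})$ and estimating the $y_i$ in the norm of index $\kappa+(\kappa_0-\kappa)/(m+1)$. The bound follows from $(1+1/m)^m\le3$ and $\sum_i(i+1)^{-2}(m-i+1)^{-2}\le8(m+2)^{-2}$.
\end{proof}
Linear terms are covered by adjoining a constant unknown. So the lemma applies to the differential equations below: they are at most quadratic, and each term contains at most one derivative.

\subsection{Regluing}
We prove parts (2) and (3) of Theorem~\ref{main} in five steps.

\smallskip
\noindent\emph{Step 1: the action of the flow on the basis.}
Let $\MA$ be the set of $n\times n$ matrices whose blocks, for the partition $\{0\},\{1,\ldots,n-1\}$, have entries as shown, and define $\MI$ similarly:
\[
\MA=\begin{pmatrix}K^0&hK^{23}\\K^{-23}&K^0\end{pmatrix},\qquad
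\MI=\begin{pmatrix}K^{23}&hK^{46}\\K^{0}&K^{23}\end{pmatrix}.
\]
An entry $hy$ in the upper right block is given the norm of $y$. Then $\MA$ is an algebra and $\MI$ is a closed two-sided ideal. Since $s_i\in K^{-22}$, we have $N\in\MA$.

Call a vector field \emph{small} if it lies in $K^{M-22}\LL$. The field $\xi$ is small. A small field maps $K^m$ into $K^{m+M-23}$ and $hK^m$ into $hK^{m+M-23}$. Acting on entries, it therefore maps $\MA$ into $\MI$.

Let $\theta$ be the row $(\theta_0,\ldots,\theta_{n-1})$, and write $[\xi,\theta]=\theta\Lambda$. We have
\[
[\xi,\theta_j]=\sum_{i\ge1}\big(\theta_j(s_i)\theta_i+s_i[\theta_j,\theta_i]\big),
\]
so \eqref{brackets} gives $\Lambda\in N+\MI$. Now $e^{\tau\xi}\theta e^{-\tau\xi}=\theta\Gamma$, where $\Gamma'=\Lambda\Gamma+\xi(\Gamma)$ and $\Gamma(0)=1$. The series $\Gamma$ converges in $\MA$ by Lemma~\ref{ck}. Modulo $\MI$ the equation reads $\Gamma'=N\Gamma$, so
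\begin{equation}\label{gamma}
\Gamma\in1+\tau N+\tau\MI\{\tau\}.
\end{equation}

\smallskip
\noindent\emph{Step 2: factoring the flow.}
We use the standard correspondence between factorization problems and Lax equations. Fix generators $\ell_\nu$ of $\LL$, and fix expressions for their brackets in terms of them. Represent a small field $\zeta=\sum b_\nu\ell_\nu$ by its coefficients $b_\nu\in K^{M-22}$, and put
\[
\zeta_1=-\sum\Pi(b_\nu)\ell_\nu,\qquad\zeta_2=\sum(1-\Pi)(b_\nu)\ell_\nu .
\]
Then $\zeta=\zeta_2-\zeta_1$, and $\zeta_j\in K_j^{M-22}\LL$ by \eqref{split}. The bracket of two small fields is small. So Lemma~\ref{ck}, applied to the coefficients, gives a convergent small solution of
\[
\zeta'=[\zeta_1,\zeta],\qquad\zeta(0)=\xi .
\]
Define $\C[[\tau]]$--linear automorphisms $\psi_j$ of the ring $K[[\tau]]$ by $\psi_j'=\zeta_j\psi_j$ and $\psi_j(0)=1$. Apply Lemma~\ref{ck} to the joint equation for $\zeta$ and $\psi_j(y)$, where $\|y\|\le1$. It shows that $\psi_j$ is a convergent series of bounded operators $K(\kappa)\to K(\kappa')$ for $\kappa'<\kappa$. Hence $\psi_j$ preserves $K\{\tau\}$ and $K_j\{\tau\}$. In the same way, $\psi_j$ preserves $\MA\{\tau\}$ and is the identity modulo $\MI\{\tau\}$. Since $\zeta_j$ is tangent to $f$ and $h$, the lemma also gives
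\begin{equation}\label{fh}
\psi_j(f)\in f(1+\tau K_j^0\{\tau\}),\qquad\psi_j(h)\in h(1+\tau K_j^0\{\tau\}).
\end{equation}
Both $\psi_1\xi\psi_1^{-1}$ and $\zeta$ solve $Y'=[\zeta_1,Y]$ with $Y(0)=\xi$, so they are equal. Therefore $(\psi_1e^{\tau\xi})'=(\zeta_1+\zeta)\psi_1e^{\tau\xi}=\zeta_2\psi_1e^{\tau\xi}$, which means
\[
\psi_2=\psi_1e^{\tau\xi}.
\]
Put $\theta^{(j)}=\psi_j\theta\psi_j^{-1}$. Its entries solve $Y'=[\zeta_j,Y]$, so they are vector fields with coefficients in $K_j\{\tau\}$. By Step 1,
\begin{equation}\label{frames}
\theta^{(2)}=\theta^{(1)}\psi_1(\Gamma).
\end{equation}

\smallskip
\noindent\emph{Step 3: the divisor.}
By \eqref{gamma}, $\psi_1(\Gamma)=1+\tau N+\tau Y$ with $Y\in\MI\{\tau\}$. For $U\in\MI$ put $U_1=\Pi U$ and $U_2=(\Pi-1)U$, where in the upper right block $\Pi$ is applied after removing the factor $h$. By \eqref{split}, $U_j$ has entries in $K_j^0$, and its upper right block has entries in $hK_j$. The equation
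\[
(1+U_1)\psi_1(\Gamma)=(1+\tau N)(1+U_2)
\]
is equivalent to
\[
U+\tau\big(U_1(N+Y)-NU_2\big)=-\tau Y .
\]
This is linear in $U$ and contains no derivatives, so the Neumann series gives a solution $U\in\tau\MI\{\tau\}$. Put $\Theta_j=\theta^{(j)}(1+U_j)^{-1}$. By \eqref{frames},
\begin{equation}\label{Theta}
\Theta_2=\Theta_1(1+\tau N).
\end{equation}
Since $\det(1+\tau N)=1$, we may define
\[
Q_\tau=\det\Theta_1=\det\Theta_2\in K_1\{\tau\}\cap K_2\{\tau\}\subseteq\C\{x,\tau\}.
\]
Clearly $Q_0=Q$. The identities $\theta_i^{(j)}(\psi_jx_l)=\psi_j(\theta_ix_l)$ give
\[
\det\theta^{(j)}\cdot\det(\partial_m\psi_jx_l)=\psi_j(Q).
\]
Hence
\begin{equation}\label{Qtau}
Q_\tau=w_j\psi_j(Q),\qquad w_j\in1+\tau K_j^0\{\tau\}.
\end{equation}
By \eqref{fh}, $f$ divides $Q_\tau$ in both $K_j\{\tau\}$, and so in $\C\{x,\tau\}$. Thus $A\subseteq D_\tau$. The restriction of $Qh$ to a general plane has at most an isolated critical point. This persists for $Q_\tau h$, which is therefore reduced for small $\tau$.

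\smallskip
\noindent\emph{Step 4: the modules.}
For $e$ in a finite generating set of $E$ which includes generators of $E'$, put
\[
\alpha(e)=\Theta_j\diag(1,\tau,\ldots,\tau)\,v^{(j)}(e).
\]
By \eqref{trans} and \eqref{Theta} this is independent of $j$, so its coefficients lie in $\C\{x,\tau\}$. The formula respects the relations among the generators. It thus defines an $\OO$--linear map on $E$, with
\[
\det\alpha=\tau^{n-1}Q_\tau .
\]
Each $\theta_i^{(j)}$ is tangent to $\psi_j(Q)$. By \eqref{Qtau}, $Q_\tau$ divides $\alpha(e)(Q_\tau)$ in both $K_j\{\tau\}$, and so in $\C\{x,\tau\}$.

Now let $e\in E'$. Then $h$ divides $v_0^{(j)}(e)=\pi(e)$, and $h$ also divides the upper right block of $(1+U_j)^{-1}$. So the coefficient of $\theta_0^{(j)}$ in $\alpha(e)$ lies in $hK_j\{\tau\}$. The other $\theta_i^{(j)}$ are tangent to $h$, by \eqref{fh}. Hence $h$ divides $\alpha(e)(h)$.

Specialize to a small $\tau\ne0$. We obtain maps
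\[
E\longrightarrow\Der(\log Q_\tau),\qquad E'\longrightarrow\Der(\log Q_\tau h).
\]
The inclusion $E'\subseteq E$ has determinant $h$ up to a unit. So the determinants of these maps are unit multiples of $Q_\tau$ and $Q_\tau h$, and part (2) follows from Proposition~\ref{saito}.

\smallskip
\noindent\emph{Step 5: triviality.}
Fix $\kappa>1$ so that all the series above converge in $K(\kappa)$ for small $\tau$, and let $r=\max(|f|,|g|)$. Near the origin, the complement of $\Sigma$ is covered by
\[
W_1=\{|g|<\kappa|f|\},\qquad W_2=\{|f|<\kappa|g|\}.
\]
By the definition of the norm, a series in $K_j^m\cap K(\kappa)$ converges on $W_j$ and is $O(r^m)$ there. After decreasing $\kappa$, its derivatives of order $l$ are $O(r^{m-l})$.

The field $\partial_\tau-\zeta_j$ kills $\psi_j(Q)$. By \eqref{Qtau}, on $W_j$ it multiplies $Q_\tau$ by a bounded function. The same holds for $a$ and $h$, as $\zeta_j$ is small. Let $\chi_1,\chi_2$ be a smooth partition of unity subordinate to $W_1,W_2$ which depends only on $|g/f|$. Its derivatives of order $l$ are $O(r^{-l})$. Put
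\[
\delta=\partial_\tau-\chi_1\zeta_1-\chi_2\zeta_2 .
\]
The derivatives of $\delta-\partial_\tau$ of order at most $k+1$ are $O(r^{M-23-k})$, and $r$ is bounded by a multiple of the distance to $\Sigma$. So $\delta$, extended by $\partial_\tau$ along $\Sigma$, is of class $C^k$. It multiplies each of $Q_\tau$, $a$ and $h$ by a bounded function, so its flow preserves their zero sets. Integrating over the segment from $0$ to $\tau$ gives a $C^k$ diffeomorphism which fixes $\Sigma$, preserves $A$ and $H$, and carries $D_0$ onto $D_\tau$. This proves (3), and the theorem. $\Box$

\subsection{Resolutions and the nonfree locus}
Bruns \cite{b} showed that the tail of any finite free resolution occurs in the resolution of an ideal with three generators. The same is true of Jacobian ideals, even for divisors which are topologically free.
\begin{cor}\label{cor2}
For every finitely generated $\OO$--module $P$, there is a reduced germ $D=V(Q)$, $C^k$--equivalent to a free divisor, such that
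\[
\Ext^i(\OO/J_Q,-)\simeq\Ext^i(P,-)\quad\text{for all }i\ge4 .
\]
If $P$ has a second syzygy of rank at most $n$, this can be arranged for all $i\ge3$.
\end{cor}
\begin{proof}
Let $P_2$ be a second syzygy of $P$. If its rank is at most $n$, add a free summand to get a reflexive module $E$ of rank $n$. Otherwise, by \cite{b}, the quotient of $P_2$ by a suitable free submodule is a second syzygy of rank two; let $E$ be its direct sum with $\OO^{n-2}$. Then $\Ext^j(E,-)\simeq\Ext^j(P_2,-)$ for $j\ge1$ in the first case, and for $j\ge2$ in the second. Apply Theorem~\ref{main} and \eqref{tj}.
\end{proof}
\begin{cor}\label{cor3}
Every analytic germ $W\subseteq(\C^n,0)$ of codimension at least three is the nonfree locus of a divisor which is $C^k$--equivalent to a free divisor.
\end{cor}
\begin{proof}
General elements $g_1,\ldots,g_n$ of the ideal of $W$ cut out $W$ as a set. Their syzygy module is reflexive of rank $n-1$, and is locally free off $W$. It is not free at points of $W$, since there the quotient by $\langle g_1,\ldots,g_n\rangle$ has projective dimension at least three. Add a copy of $\OO$ and apply Theorem~\ref{main}.
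\end{proof}

\section{Examples}
\begin{exm}
Let $H\subseteq\C^3$ be the cone over a smooth plane cubic, and write $h=\det S$ with $S$ a $3\times3$ matrix of linear forms. Then $E'=S\OO^3$ is an elementary modification of $E=\OO^3$. In the resulting family, $D_\tau$ and $D_\tau\cup H$ are free for every small $\tau$, and the topology of the pair is constant. Nevertheless the quotient
\[
\Der(\log D_\tau)/\Der(\log D_\tau\cup H)
\]
is $\OO_H$ for $\tau=0$, by Proposition~\ref{model}, and needs three generators for $\tau\ne0$. So for arbitrary germs the quotient in an addition sequence is not determined by the topology, even when both divisors are free. We may also require $D_\tau$ to contain any given arrangement of planes.
\end{exm}
\begin{exm}
Let $\mathcal E$ be a vector bundle of rank $r\le n$ on $\p^{n-1}$. Then $\Gamma_*(\mathcal E)$ is reflexive, so there is a divisor $D$, $C^k$--equivalent to a free divisor, with
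\[
\Der(\log D)\simeq\big(\Gamma_*(\mathcal E)\otimes\OO\big)\oplus\OO^{n-r}.
\]
It is free away from the origin, and is free at the origin exactly when $\mathcal E$ splits. For instance, every rank two bundle on $\p^2$ appears on a topologically free surface germ, and the Horrocks--Mumford bundle appears on a topologically free divisor in $\C^5$.
\end{exm}

\noindent{\bf Concluding remarks.} Several questions remain.
\begin{enumerate}
\item The free divisor $D_0$ depends on $E$. Which modules occur in the topological type of a fixed free divisor, such as a reflection arrangement?
\item Which reflexive modules occur if $D$ is required to be quasihomogeneous at every point other than the origin? This is the local analogue of the hypothesis of Theorem~\ref{sty}.
\item If $A,H,E,E'$ are defined by polynomials, can $Q_\tau$ be chosen to be a polynomial? The flow in Step 2 gives only a convergent series.
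\end{enumerate}

\end{document}
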